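# From two-point functions to moderate deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Cramér-type moderate deviation theorem and a Berry–Esseen bound are proved for linear statistics of Ising models with couplings of arbitrary signs and geometry. The interaction and the susceptibility are assumed to be bounded in operator norm, and the error is expressed through the two-point function alone. When no spin is frozen, a linear statistic is asymptotically normal if and only if its largest covariance with a single spin tends to zero. When the spectrum of the interaction has diameter less than $1/2$, the error and the range have the orders that are optimal for independent variables. The results are applied to transitive models, spin glasses, ferromagnets and posterior distributions.

## 1. Introduction

The study of relative errors in the central limit theorem began with Cramér (1938). If $W$ is the standardized sum of $n$ independent copies of a random variable with a finite exponential moment, then
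$$
\frac{P(W>x)}{1-\Phi(x)}=1+O(1)\frac{1+x^3}{\sqrt n},\qquad 0\le x\le n^{1/6},\tag{1.1}
$$
where $\Phi$ is the standard normal distribution function. In general neither the error nor the range can be improved; see Petrov (1975), Chapter 8. For weighted sums of independent signs, the Lindeberg–Feller theorem says exactly when the limit is normal: the largest weight must be negligible.

Chen, Fang and Shao (2013) derived bounds of the form (1.1) from a Stein identity and applied them to the Curie–Weiss model. Their theorem has been extended in several directions; see Shao, Zhang and Zhang (2021), Zhang (2023), Fang and Koike (2023) and Liu, Liu and Lu (2026). In applications these results rely on local dependence or on an exchangeable pair with an approximately linear regression. A general Ising model offers neither.

Normal approximation for Ising models has therefore used additional structure. Newman (1980) and Goldstein and Wiroonsri (2018) used positive association, and Michelen and Sahasrabudhe (2019) used zero-free regions. Deb and Mukherjee (2023) treated mean-field couplings, and Lee, Deb and Mukherjee (2025) treated weights forming an approximate delocalized eigenvector of the interaction. Recent Berry–Esseen bounds for high-temperature and long-range models are due to Garoni and Perez (2026) and Liu, Shao, Xie and Xu (2026). Closest to the present work, Fang and Zhao (2025) used a martingale embedding to bound a Wasserstein distance by two- and three-point functions.

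Concentration and mixing, by contrast, are known under assumptions on operator norms alone; see Bauerschmidt and Bodineau (2019), Eldan, Koehler and Zeitouni (2022), Chen and Eldan (2022) and Bauerschmidt and Dagallier (2024). In this paper we obtain the Lindeberg–Feller, Berry–Esseen and Cramér theorems in the same generality. The role of the weights is taken by the covariances of the statistic with the individual spins, and no higher correlation enters the hypotheses. We know of no earlier necessary and sufficient condition, or relative error bound, in this generality.

Section 2 constructs a Stein identity for an arbitrary Ising model. The main theorems are stated in Section 3 and applied in Section 4. Sections 5 and 6 contain the proofs.

## 2. Stochastic localization and a Stein identity

We write $|x|$ and $\|x\|_p$ for the Euclidean and $\ell_p$ norms of a vector. We write $\|G\|$ and $\|G\|_{S_p}$ for the operator and Schatten norms of a matrix.

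Let $\nu_1,\dots,\nu_n$ be probability measures on $[-1,1]$, and let $J$ be a positive semidefinite $n\times n$ matrix. For $t\in[0,1]$ and $y\in\mathbb R^n$, define the probability measure
$$
\mu_{t,y}(dz)=\exp\Big\{\frac{1-t}{2}z^TJz+y\cdot z-\Lambda_t(y)\Big\}\prod_{j=1}^n\nu_j(dz_j).\tag{2.1}
$$
The spin vector $\sigma$ has law $\mu_{0,h}$, where $h\in\mathbb R^n$. The statistic of interest is
$$W=\theta\cdot(\sigma-E\sigma),\qquad \theta\in\mathbb R^n.$$

Any symmetric interaction becomes positive semidefinite after adding a multiple of $I$ and adjusting the $\nu_j$. In the classical Ising model, $\nu_j$ is uniform on $\{-1,1\}$, and this shift changes none of the measures (2.1). There $\|J\|$ can be taken to be the diameter of the spectrum of the original interaction.

Let $m_t(y)=\nabla\Lambda_t(y)$, $\Sigma_t(y)=\nabla^2\Lambda_t(y)$ and $T_t(y)=\nabla^3\Lambda_t(y)$ be the first three cumulants of $\mu_{t,y}$. For fixed $n$ all cumulants are bounded, so the local martingales below are martingales.

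We use the stochastic localization of Eldan (2013), in the form given by El Alaoui and Montanari (2022). Put $A=J^{1/2}$, let $\tilde B$ be a standard Brownian motion in $\mathbb R^n$ independent of $\sigma$, and set
$$X_t=tA\sigma+\tilde B_t,\qquad Y_t=h+AX_t.$$
Let $(\mathcal F_t)$ be the filtration of $X$. By Bayes' formula, the law of $\sigma$ given $\mathcal F_t$ is $\mu_{t,Y_t}$. When no argument is shown, $m_t$, $\Sigma_t$ and $T_t$ are evaluated at $Y_t$.

The innovation $B_t=X_t-\int_0^tAm_s\,ds$ is an $(\mathcal F_t)$-Brownian motion. It generates $(\mathcal F_t)$, because the drift is a Lipschitz function of $X_t$. Differentiating the equation
$$\partial_t\Lambda_t+\tfrac12\operatorname{tr}(J\Sigma_t)+\tfrac12m_t^TJm_t=0$$
in $y$ and applying Itô's formula gives
$$
dY_t=Jm_t\,dt+A\,dB_t,\quad dm_t=\Sigma_tA\,dB_t,\quad d\Sigma_t=-\Sigma_tJ\Sigma_t\,dt+T_t[A\,dB_t,\cdot,\cdot].\tag{2.2}
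$$
In the same way, the drift of $T_t[a,a',a'']$ is
$$-T_t[J\Sigma_ta,a',a'']-T_t[a,J\Sigma_ta',a'']-T_t[a,a',J\Sigma_ta''].$$

Given $\mathcal F_1$ the spins are independent. Let $d_j$ and $g_j$ be the conditional variance and third central moment of $\sigma_j$, so that $D:=\Sigma_1=\operatorname{diag}(d_j)$. Among laws on $[-1,1]$ with a given mean, the law on $\{-1,1\}$ maximizes convex expectations. Hence
$$
0\le d_j\le1,\qquad |g_j|\le E\big(|\sigma_j-m_{1,j}|^3\mid\mathcal F_1\big)\le1.\tag{2.3}
$$

Let $U_{s,t}$ solve $\partial_tU_{s,t}=J\Sigma_tU_{s,t}$ with $U_{s,s}=I$. This is the derivative of $Y_t$ with respect to $Y_s$; compare Mikulincer and Shenfeld (2024). By the drift just computed, $t\mapsto T_t[U_{s,t}a,U_{s,t}a',U_{s,t}a'']$ is a martingale. Therefore
$$
T_t[a,a',a'']=E\Big(\sum_jg_j(U_{t,1}a)_j(U_{t,1}a')_j(U_{t,1}a'')_j\Bigm|\mathcal F_t\Big).\tag{2.4}
$$

Put $\xi_t=U_{0,t}\theta$, and call $\xi=\xi_1$ the *response*. Let $M_t=\Sigma_t\xi_t$ and $v_t=AM_t$. By (2.2),
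$$
dM_t=T_t[\xi_t,A\,dB_t,\cdot],\qquad M_t=E(D\xi\mid\mathcal F_t),\qquad \xi_t=\theta+\int_0^tJM_s\,ds.\tag{2.5}
$$
Likewise $Q_t=\xi_t^T\Sigma_t\xi_t-\int_0^t|v_s|^2ds$ satisfies
$$
Q_0=\operatorname{Var}W,\qquad dQ_t=T_t[\xi_t,\xi_t,A\,dB_t].\tag{2.6}
$$

Since $dB_t=d\tilde B_t+A(\sigma-m_t)\,dt$, we have $d\{\xi_t\cdot(\sigma-m_t)\}=-v_t\cdot d\tilde B_t$. Thus
$$
W=\xi\cdot(\sigma-m_1)+\int_0^1v_t\cdot d\tilde B_t.\tag{2.7}
$$
The last term has mean zero given $\sigma$. Let $\sigma'$ be a conditionally independent copy of $\sigma$ given $\mathcal F_1$, and put $\Delta_j=\sigma_j'-\sigma_j$. Exchangeability turns (2.7) into the Stein identity
$$
E\big(Wf(W)\big)=\frac12\sum_jE\Big(\xi_j\Delta_j\int_0^{\theta_j\Delta_j}f'(W+r)\,dr\Big).\tag{2.8}
$$

This identity is exact and needs no regression condition. Its kernel is signed and need not have small support, so the theorem of Chen, Fang and Shao (2013) does not apply to it. We use an exponential form instead. Put
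$$V=\int_0^1|v_t|^2dt,\qquad \varphi_j(r)=E\big(e^{ir(\sigma_j-m_{1,j})}\mid\mathcal F_1\big).$$
Since $v$ is bounded, $\exp(-i\tau\int_0^1v_t\cdot d\tilde B_t+\tau^2V/2)$ has mean one given $\sigma$. Multiply it by $e^{i\tau W}$, use (2.7), and condition on $\mathcal F_1$. This gives
$$
Ee^{i\tau W}=E\Big(e^{\tau^2V/2}\prod_j\varphi_j(\tau\xi_j)\Big),\qquad\tau\in\mathbb R.\tag{2.9}
$$

## 3. A Cramér-type theorem and a Lindeberg–Feller criterion

We assume that, for some positive constants $\beta$ and $\chi$,
$$
\|J\|\le\beta,\qquad \|\Sigma_t(y)\|\le\chi\quad\text{for all }t\in[0,1],\ y\in\mathbb R^n.\tag{3.1}
$$
That is, the susceptibility is bounded in every external field, at the given temperature and at all higher ones. Conditions of this kind underlie the log-Sobolev inequalities of Chen and Eldan (2022) and Bauerschmidt and Dagallier (2024). No smallness of $\beta$ or $\chi$ is required. Define
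$$
u=\Sigma_0\theta=\big(\operatorname{Cov}(W,\sigma_j)\big)_{j\le n},\qquad b=\theta+Ju,\tag{3.2}
$$
and let $\lambda(x)=x^2/2-\sup_s\{sx-\log Ee^{sW}\}$ be Cramér's correction.

**Theorem 3.1.** *Assume (3.1), $\operatorname{Var}W=1$ and $|\theta|\le K$. There is $p=p(\beta,\chi)\in(2,4]$, with $p=4$ if $\beta<1/2$, such that the following holds with $\delta=\|b\|_p^{p/2}$. First,*
$$
\sup_x|P(W\le x)-\Phi(x)|\le C\delta.\tag{3.3}
$$
*Second, for $0\le x\le c\,\delta^{-(1-2/p)}$,*
$$
\frac{P(W>x)}{1-\Phi(x)}=e^{\lambda(x)}\big(1+O(1)(1+x)\delta\big),\qquad|\lambda(x)|\le C\delta x^3.\tag{3.4}
$$
*In particular, if $\beta<1/2$, then $\delta=\|b\|_4^2$ and*
$$
\frac{P(W>x)}{1-\Phi(x)}=1+O(1)(1+x^3)\delta,\qquad0\le x\le\delta^{-1/3}.\tag{3.5}
$$
*Here $c>0$, $C$ and the bound on $O(1)$ depend only on $\beta$, $\chi$ and $K$.*

**Theorem 3.2.** *Assume (3.1), $\operatorname{Var}W=1$ and $\min_j\operatorname{Var}\sigma_j\ge\kappa>0$. Put $\varepsilon=\max_j|\operatorname{Cov}(W,\sigma_j)|$.*

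*(i) There is $\alpha>0$ such that*
$$
\frac{P(W>x)}{1-\Phi(x)}=1+O(1)\varepsilon^\alpha,\qquad0\le x\le\varepsilon^{-\alpha},\tag{3.6}
$$
*where $\alpha$ and the bound on $O(1)$ depend only on $\beta$, $\chi$ and $\kappa$.*

*(ii) Along any sequence of models and statistics with fixed $\beta$, $\chi$ and $\kappa$, $W$ converges in distribution to $N(0,1)$ if and only if $\varepsilon\to0$.*

**Remark 3.1.** For $J=0$ we have $b=\theta$, and (3.5) reduces to (1.1) for equal weights. The error and the range in (3.5) are therefore of optimal order. We do not know whether $p=4$ is admissible for all $\beta$ and $\chi$.

**Remark 3.2.** Small weights are neither necessary nor sufficient for normality. In zero field, couple a spin $\sigma_0$ to each of $\sigma_1,\dots,\sigma_n$ with strength $\gamma/\sqrt n$, where $0<\gamma<1/2$, and let $S=\sum_{j\ge1}\sigma_j$. Then $S/\sqrt n$ converges to an equal mixture of $N(\gamma,1)$ and $N(-\gamma,1)$. On the other hand, $S/\sqrt n-\gamma\sigma_0$ converges to $N(0,1)$.

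The condition $\varepsilon\to0$ is preserved under linear combinations. The Cramér–Wold device therefore gives the following consequence.

**Corollary 3.1.** *In the setting of Theorem 3.2(ii), suppose that finitely many standardized linear statistics are each asymptotically standard normal and that their covariance matrix converges. Then they are jointly asymptotically normal.*

## 4. Applications

In Sections 4.2–4.4 the spins take the values $\pm1$, and $S=\sum_j\sigma_j$. The proofs of the propositions are in Section 6.3.

### 4.1. The spectral condition

If $\|J\|\le\beta<1$, then (3.1) holds with $\chi=1/(1-\beta)$. This is known from Eldan, Koehler and Zeitouni (2022), and Lemma 5.1 gives a short proof. Thus Theorem 3.2 characterizes the asymptotically normal linear statistics of every Ising model whose interaction has spectral diameter at most $\beta<1$. In zero field the condition on the variances is automatic.

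The threshold $1$ cannot be raised. In the critical Curie–Weiss model $\varepsilon$ is of order $n^{-1/4}$, and the magnetization has a non-normal limit [Ellis and Newman (1978)].

### 4.2. Transitive models

**Proposition 4.1.** *Assume (3.1) and $\operatorname{Var}\sigma_1\ge\kappa$. Suppose that $(J,h)$ is invariant under a transitive group of permutations, and let $W$ be the standardization of $S$. Then Theorem 3.1 holds with $\delta\le Cn^{-(p-2)/4}$, where the constants depend only on $\beta,\chi,\kappa$. In particular, (1.1) holds if $\beta<1/2$.*

For example, let $n\equiv1\pmod4$ be prime, and take the couplings $\gamma n^{-1/2}\big(\frac{i-j}{n}\big)$ given by the Legendre symbol, in zero field. The eigenvalues are $0$ and $\pm\gamma$. So (1.1) holds for $0<\gamma<1/4$, and a relative error bound on a polynomial range holds for $0<\gamma<1/2$. This model is frustrated. Its rows have $\ell_1$ norm of order $\sqrt n$ and Euclidean norm of order one, so it satisfies neither Dobrushin's condition nor a mean-field condition.

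### 4.3. Spin glasses

**Proposition 4.2.** *Let $h=0$, and let the interaction be a random symmetric matrix whose law is invariant under conjugation by diagonal sign matrices. Let $\mathcal E$ be the event that its spectral diameter is at most $\beta<1$. Let $W$ be $S$ standardized under the Gibbs measure. For each $\eta>0$, with probability at least $P(\mathcal E)-\eta$ over the interaction, Theorem 3.1 holds with $\delta\le Cn^{-(p-2)/4}$, where the constants depend only on $\beta$ and $\eta$.*

For the Sherrington–Kirkpatrick model at inverse temperature $\gamma$, the spectral diameter tends to $4\gamma$. This gives a quenched form of (1.1) for $\gamma<1/8$, and a polynomial range for $\gamma<1/4$. The proposition also applies to the Hopfield model and to orthogonally invariant interactions.

### 4.4. Ferromagnets

When (3.1) holds for row sums, the proof gives Cramér's formula in its whole range.

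**Proposition 4.3.** *Suppose that the absolute row sums of $J$ are at most $\beta$, and that those of every $\Sigma_t(y)$ are at most $\chi$. If $\operatorname{Var}W=1$ and $|\theta|\le K$, then (3.3) and (3.4) hold with $\delta=\|\theta\|_4^2$, for $0\le x\le c/\delta$.*

For nonnegative couplings, Ding, Song and Sun (2023) proved that the covariance of two spins in any external field is at most their zero-field correlation. With the FKG and Griffiths inequalities, this verifies the hypothesis whenever the row sums of the couplings and of the zero-field correlations are bounded. The Curie–Weiss model at inverse temperature below $1$ is a special case. The low-temperature cases of Chen, Fang and Shao (2013) do not satisfy (3.1).

### 4.5. Posterior distributions

In linear regression with design $Z$, data $w$ and a product prior on $[-1,1]^n$, the posterior density is proportional to $\exp\{-|w-Zz|^2/2-\sum_j\phi_j(z_j)\}$. Suppose that $\|Z^TZ\|\le\beta$ and $\phi_j''\ge1/\chi$. Take $J=\beta I-Z^TZ$ and $\nu_j(dz)\propto e^{-\phi_j(z)-\beta z^2/2}dz$. The Brascamp–Lieb inequality then gives (3.1). Thus the theorems apply to linear functionals of the posterior for any such design, at any bounded signal-to-noise ratio.

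## 5. Preliminary lemmas

We assume (3.1) throughout, so that
$$
\|U_{s,t}\|\le e^{\beta\chi(t-s)}.\tag{5.1}
$$
In Lemmas 5.1–5.4 the vector $\theta$ is arbitrary, and constants depend only on $\beta$, $\chi$ and the indicated parameters.

For a random vector $\zeta$, write $[\zeta]_p=(E\|\zeta\|_p^p)^{1/p}$. On the Hilbert space $L^2(\mathcal F_1;\mathbb R^n)$ define
$$\Pi\zeta=\int_0^1E(\zeta\mid\mathcal F_t)\,dt,\qquad\Pi_0\zeta=\Pi\zeta-E\zeta.$$
These operators are self-adjoint, commute with $J$, and satisfy $0\le\Pi_0\le\Pi\le1$. Put
$$\mathcal S=D^{1/2}J\Pi D^{1/2},\qquad\mathcal S_0=D^{1/2}J\Pi_0D^{1/2},\qquad\mathcal K=J\Pi_0D.$$
By (2.5), $E(D\xi)=u$, $E\xi=b$ and
$$
\xi=\theta+J\Pi D\xi=b+\mathcal K\xi.\tag{5.2}
$$
The main task is to show that $\xi$ has small coordinates whenever its mean $b$ does. We begin with an estimate in $L^2$.

**Lemma 5.1.** *Let $\varrho=1-e^{-2\beta\chi}$. Then $0\le\mathcal S_0\le\mathcal S\le\varrho$, and*
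$$
ED\le\Sigma_0\le(1-\varrho)^{-1}ED\tag{5.3}
$$
*as quadratic forms. If $\|J\|\le\beta<1$, then $\|\Sigma_t(y)\|\le1/(1-(1-t)\beta)$, without assuming the second condition in (3.1).*

*Proof.* We have $\mathcal S=RR^*$, where $Ra=D^{1/2}A\int_0^1a_t\,dt$ acts on square-integrable adapted processes $a$. For bounded $a$, put
$$x_t=A\int_0^ta_s\,ds,\qquad w_t=a_t-A\Sigma_tx_t.$$
Itô's formula for $x_t^T\Sigma_tx_t$ and (2.2) give
$$
E|Ra|^2=E\int_0^1\big(2a_t^TA\Sigma_tx_t-|A\Sigma_tx_t|^2\big)dt=E\int_0^1\big(|a_t|^2-|w_t|^2\big)dt.
$$
Since $\dot x_t=J\Sigma_tx_t+Aw_t$, (5.1) yields
$$|a_t|\le|w_t|+\beta\chi\int_0^te^{\beta\chi(t-s)}|w_s|\,ds.$$
By Young's inequality, $\int|a_t|^2dt\le e^{2\beta\chi}\int|w_t|^2dt$. Hence $\|R\|^2\le\varrho$.

By (5.2), $D^{1/2}\xi=(1-\mathcal S)^{-1}D^{1/2}\theta$. So $\theta^T\Sigma_0\theta=\langle D^{1/2}\theta,(1-\mathcal S)^{-1}D^{1/2}\theta\rangle$, which proves (5.3).

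Finally, if $\beta<1$, then (5.2) gives $[\xi]_2\le|\theta|+\beta[\xi]_2$. Thus $|\Sigma_0\theta|=|E(D\xi)|\le|\theta|/(1-\beta)$. Apply this to the model with interaction $(1-t)J$ and field $y$. ∎

If a matrix $\Gamma$ has rows $\gamma_j$, then for $p\ge2$ convexity gives
$$
\sum_j|\gamma_j|^p=\sum_j(\Gamma\Gamma^T)_{jj}^{p/2}\le\|\Gamma\|_{S_p}^p.\tag{5.4}
$$

**Lemma 5.2.** *If $N_t=N_0+\int_0^t\Gamma_s\,dB_s$, with $N_0$ deterministic and $\Gamma$ bounded, then*
$$
[N_1]_4^2\le\|N_0\|_4^2+3\int_0^1\big(E\|\Gamma_s\|_{S_4}^4\big)^{1/2}ds.
$$

*Proof.* Let $F(t)=E\|N_t\|_4^4$. By Itô's formula, the Cauchy–Schwarz inequality and (5.4),
$$F'(t)=6E\sum_jN_{t,j}^2|\gamma_{t,j}|^2\le6F(t)^{1/2}\big(E\|\Gamma_t\|_{S_4}^4\big)^{1/2}.$$
Integrating this inequality proves the lemma. ∎

The martingale $b_t=E(\xi\mid\mathcal F_t)=\xi_t+(1-t)JM_t$ runs from $b$ to $\xi$. By (2.4) and (2.5),
$$
db_t=\Gamma_t\,dB_t,\qquad\Gamma_t=(1-t)J\,E\big(U_{t,1}^T\operatorname{diag}(g_j\xi_j)U_{t,1}\mid\mathcal F_t\big)A.\tag{5.5}
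$$

The next lemma is the key estimate. Gaining an exponent above $2$ by interpolation is the idea of Meyers (1963), and a series with the mean projected out, as in (5.2), appears in Bourgain (2018). The difficulty here is that $J$ has no dimension-free bound on $\ell_p$ for any $p>2$. However, $J$ does act boundedly on Malliavin derivatives measured in Schatten norms, and these derivatives control centered random vectors.

**Lemma 5.3.** *There is $p\in(2,4]$, with $p=4$ if $\beta<1/2$, such that for every $\theta$,*
$$
\xi=\sum_{k\ge0}\mathcal K^kb,\qquad[\xi]_p\le C\|b\|_p.\tag{5.6}
$$

*Proof.* For $k\ge1$ we have $\mathcal K^k=J\Pi_0D^{1/2}\mathcal S_0^{k-1}D^{1/2}$. Lemma 5.1 therefore gives
$$
[\mathcal K^k\zeta]_2\le\beta\varrho^{k-1}[\zeta]_2.\tag{5.7}
$$
With (5.2), this proves the series representation.

Let $\mathfrak D_s$ denote the Malliavin derivative with respect to $B$. For a random vector it is an $n\times n$ matrix, with one row for each coordinate. We use the chain rule, the rule for conditional expectations and the Clark–Ocone formula; see Nualart (2006), Sections 1.2, 1.3 and 2.2.

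We have $\mathfrak D_sY_1=U_{s,1}A$. Moreover $d_j$ is a smooth function of $Y_{1,j}$ with derivative $g_j$. Hence, if $\zeta$ and $\mathfrak D\zeta$ are bounded,
$$
\mathfrak D_s(\mathcal K\zeta)=J\int_s^1E\big(\operatorname{diag}(g_j\zeta_j)U_{s,1}A+D\,\mathfrak D_s\zeta\bigm|\mathcal F_t\big)\,dt.\tag{5.8}
$$
In particular, $\mathcal K\zeta$ and its derivative are again bounded. Put
$$n_1(\zeta)=\operatorname*{ess\,sup}_s\big(E\|\mathfrak D_s\zeta\|_{S_4}^4\big)^{1/4},\qquad n(\zeta)=\max\{[\zeta]_4,\,n_1(\zeta)\}.$$
Recall that $\|\operatorname{diag}(x)\|_{S_4}=\|x\|_4$ and $\|FGH\|_{S_4}\le\|F\|\,\|G\|_{S_4}\|H\|$. By (5.8), (2.3), (5.1) and Jensen's inequality,
$$n_1(\mathcal K\zeta)\le\beta\big(\sqrt\beta\,e^{\beta\chi}+1\big)\,n(\zeta).$$
Since $E\mathcal K\zeta=0$, the Clark–Ocone formula and Lemma 5.2 give $[\mathcal K\zeta]_4\le\sqrt3\,n_1(\mathcal K\zeta)$. Thus $n(\mathcal K\zeta)\le C_*n(\zeta)$ for a constant $C_*$. A deterministic vector $a$ has $n(a)=\|a\|_4$, so
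$$
[\mathcal K^ka]_4\le C_*^k\|a\|_4.\tag{5.9}
$$

View $a\mapsto\mathcal K^ka$ as a linear map from functions on $\{1,\dots,n\}$ to functions on $\Omega\times\{1,\dots,n\}$. The Riesz–Thorin theorem, (5.7) and (5.9) give
$$
[\mathcal K^ka]_p\le(\beta\varrho^{k-1})^{1-\vartheta}C_*^{k\vartheta}\|a\|_p,\qquad\frac1p=\frac{1-\vartheta}2+\frac\vartheta4.
$$
No constant is lost for real scalars, since the exponents in the domain and the range agree. Choose $\vartheta\in(0,1)$ with $\varrho^{1-\vartheta}C_*^\vartheta<1$ and sum over $k$. This proves (5.6) with some $p>2$.

Now let $\beta<1/2$. By Lemma 5.1,
$$\|U_{t,1}\|\le\exp\int_t^1\frac{\beta\,ds}{1-(1-s)\beta}=\frac1{1-(1-t)\beta}.$$
Applying Lemma 5.2 to (5.5) yields
$$
[\xi]_4^2\le\|b\|_4^2+3\beta^3[\xi]_4^2\int_0^1\frac{r^2\,dr}{(1-\beta r)^4}=\|b\|_4^2+\Big(\frac\beta{1-\beta}\Big)^3[\xi]_4^2.
$$
Since $[\xi]_4$ is finite and $\beta/(1-\beta)<1$, (5.6) holds with $p=4$. ∎

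From now on $p$ is the exponent of Lemma 5.3. That estimate improves itself to all moments.

**Lemma 5.4.** *For every $q\ge1$, $E\|\xi\|_p^{pq}\le C_q\|b\|_p^{pq}$.*

*Proof.* Fix $t<1$ and condition on $\mathcal F_t$. After a linear change of time, the rest of the process is the construction of Section 2 for the interaction $(1-t)J$, the field $Y_t$ and the weights $\xi_t$. This model satisfies (3.1), and its vector (3.2) is $b_t$. Lemma 5.3 therefore gives
$$E(\|\xi\|_p^p\mid\mathcal F_t)\le CZ_t,\qquad Z_t:=\|b_t\|_p^p.$$
By (5.5), (5.1) and (5.4), the rows of $\Gamma_t$ satisfy $\sum_j|\gamma_{t,j}|^p\le CZ_t$.

By Itô's formula and Hölder's inequality, the drift of $Z_t$ is
$$\frac{p(p-1)}2\sum_j|b_{t,j}|^{p-2}|\gamma_{t,j}|^2\le CZ_t.$$
Its diffusion coefficient has norm at most $p\sum_j|b_{t,j}|^{p-1}|\gamma_{t,j}|\le CZ_t$. For $q\ge2$ it follows that $\frac d{dt}EZ_t^q\le C_qEZ_t^q$, and Gronwall's inequality gives the claim. Smaller $q$ follow from Jensen's inequality. ∎

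The last two lemmas turn moment bounds for the response into normal approximation. Their hypothesis is
$$
E\|\xi\|_4^{2q}\le K_q\delta^q\qquad\text{for all integers }q\ge1,\tag{5.10}
$$
for some $\delta>0$. Constants may now also depend on $K$ and on the sequence $(K_q)$.

**Lemma 5.5.** *If $\operatorname{Var}W=1$, $|\theta|\le K$ and (5.10) holds, then (3.3) holds.*

*Proof.* We may assume that $\delta$ is small. Write $\varphi(\tau)=Ee^{i\tau W}$. By (5.1), $|\xi|\le C$ and $V\le C_1$ almost surely.

We first treat low frequencies. By (2.4), the integrand in (2.6) has norm at most $CE(\|\xi\|_4^2\mid\mathcal F_t)$. The Burkholder–Davis–Gundy inequality and (5.10) then show that
$$H:=\|\xi\|_4^2+|Q_1-1|\qquad\text{satisfies}\qquad EH^q\le C_q\delta^q$$
for every integer $q\ge1$. Note that $\|\xi\|_\infty^2\le H$ and $\|\xi\|_3^3\le|\xi|\,\|\xi\|_4^2\le CH$.

Put $\omega=\tau^2+|\tau|^3$. On the event $\{\omega H\le1/4\}$ we have $|\tau\xi_j|\le1/2$ for all $j$, so (2.3) gives
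$$\log\varphi_j(\tau\xi_j)=-\tau^2d_j\xi_j^2/2+O(|\tau\xi_j|^3).$$
Since $Q_1=\sum_jd_j\xi_j^2-V$, the integrand in (2.9) equals $e^{-\tau^2/2}(1+O(\omega H))$ on this event. Its modulus is always at most $e^{C_1\tau^2}$. By Markov's inequality, for every $q$,
$$
|\varphi(\tau)-e^{-\tau^2/2}|\le C\omega\delta\,e^{-\tau^2/2}+C_qe^{C_1\tau^2}(\omega\delta)^q.\tag{5.11}
$$

For high frequencies, let $R$ be a large constant, and put
$$\mathcal J=\{j:|\theta_j|\le R\delta\},\qquad V_0=\sum_{j\in\mathcal J}\theta_j^2d_j.$$
By (2.5), Hölder's inequality and (5.10),
$$
1=E\sum_j\theta_jd_j\xi_j\le C(EV_0)^{1/2}+E\|\xi\|_4\Big(\sum_{j\notin\mathcal J}|\theta_j|^{4/3}\Big)^{3/4}\le C(EV_0)^{1/2}+CR^{-1/2}.
$$
The last step uses $\sum_{j\notin\mathcal J}|\theta_j|^{4/3}\le K^2(R\delta)^{-2/3}$. Fix $R$ so that $CR^{-1/2}\le1/2$. Then $EV_0\ge c$.

Moreover $|\mathfrak D_sV_0|\le C(\sum_{j\in\mathcal J}\theta_j^4)^{1/2}\le C\delta$. The Clark–Ocone formula and the exponential martingale therefore give
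$$Ee^{-rV_0}\le\exp(-cr+Cr^2\delta^2),\qquad r\ge0.$$
Since $1-\cos x\ge x^2/3$ for $|x|\le2$, we have for $|r|\le1$
$$|\varphi_j(r)|^2=E(\cos r\Delta_j\mid\mathcal F_1)\le1-2r^2d_j/3.$$
Conditioning on $\mathcal F_1$, we find constants $c_1\in(0,1/2]$ and $c_2>0$ such that
$$
|\varphi(\tau)|\le E\prod_{j\in\mathcal J}|\varphi_j(\tau\theta_j)|\le Ee^{-\tau^2V_0/3}\le e^{-c_1\tau^2},\qquad|\tau|\le c_2/\delta.\tag{5.12}
$$

By Esseen's smoothing inequality, the left side of (3.3) is at most
$$C\delta+\int_{|\tau|\le c_2/\delta}\frac{|\varphi(\tau)-e^{-\tau^2/2}|}{|\tau|}\,d\tau.$$
Put $\tau_0^2=c_1^{-1}\log(1/\delta)$. By (5.12), the region $|\tau|>\tau_0$ contributes at most $C\delta$. By (5.11), the region $|\tau|\le\tau_0$ contributes at most $C\delta+C_q\delta^{q-C_1/c_1}\tau_0^{3q}$. Taking $q\ge C_1/c_1+2$ completes the proof. ∎

Let $P_s$ and $E_s$ refer to the model with field $h+s\theta$, which is the exponential tilt of the original model by $sW$. The next lemma is Cramér's conjugate argument.

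**Lemma 5.6.** *Let $\operatorname{Var}W=1$ and $|\theta|\le K$. Suppose that (5.10) holds under $P_s$ for all $0\le s\le s_0$. Then (3.4) holds for $0\le x\le c\min(s_0,1/\delta)$.*

*Proof.* Let $L(s)=\log Ee^{sW}$. By (2.4),
$$|L'''(s)|\le E_s\|\xi\|_3^3\le C\delta,\qquad0\le s\le s_0.$$
So $1/2\le L''\le2$ on $[0,s_1]$, where $s_1=\min(s_0,c/\delta)$. For $0\le x\le s_1/2$ there is $s\in[x/2,2x]$ with $L'(s)=x$. Put $w=s\sqrt{L''(s)}$. Taylor's formula gives
$$s=x+O(\delta x^2),\qquad w=x+O(\delta x^2),\qquad\lambda(x)=x^2/2-sx+L(s)=O(\delta x^3).$$

Let $W_s=(W-x)/\sqrt{L''(s)}$ and $\Psi(w)=e^{w^2/2}(1-\Phi(w))$. Lemma 5.5 applies to $W_s$ under $P_s$. The function $r\mapsto e^{-wr}\mathbf 1(r>0)$ has total variation at most $2$, so
$$
P(W>x)=e^{L(s)-sx}E_s\big(e^{-wW_s}\mathbf 1(W_s>0)\big)=e^{\lambda(x)-x^2/2}\big(\Psi(w)+O(\delta)\big).
$$
The standard bounds on Mills' ratio give $\Psi(r)\ge c/(1+r)$ and $|\Psi'(r)|/\Psi(r)\le C/(1+r)$ for $r\ge0$. Hence
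$$\Psi(w)+O(\delta)=\Psi(x)\big(1+O((1+x)\delta)\big),$$
and (3.4) follows. ∎

## 6. Proofs of results

### 6.1. Proof of Theorem 3.1

Since $|\xi|\le C$, we have $\|\xi\|_4^2\le C\|\xi\|_p^{p/2}$. Lemma 5.4 therefore gives (5.10) with $\delta=\|b\|_p^{p/2}$, and Lemma 5.5 gives (3.3).

Condition (3.1) does not involve $h$. So the same argument gives (5.10) under $P_s$, with $\delta$ replaced by $\|b(s)\|_p^{p/2}$, where
$$b(s)=\theta+J\Sigma_0(h+s\theta)\theta.$$
It remains to control $b(s)$. Its derivative is $b'(s)=JT_0(h+s\theta)[\theta,\theta,\cdot]$. By (2.4) and (5.1),
$$
\|b'(s)\|_p\le|b'(s)|\le CE_s\|\xi\|_4^2\le C\|b(s)\|_p^{p/2}.
$$
Thus $\|b(s)-b\|_p\le Cs\delta$ for as long as $\|b(s)\|_p\le2\|b\|_p$. It follows that
$$\|b(s)\|_p\le2\|b\|_p\qquad\text{for }0\le s\le s_0:=c\,\|b\|_p/\delta=c\,\delta^{-(1-2/p)}.$$
Since $\delta\le C$, we have $s_0\le C/\delta$, and Lemma 5.6 gives (3.4).

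For $p=4$ and small $\delta$, the range in (3.4) contains $[0,\delta^{-1/3}]$, and (3.5) follows. If $\delta$ is bounded below, then $x$ is bounded in (3.5) and there is nothing to prove. ∎

### 6.2. Proof of Theorem 3.2

Constants now depend on $\beta$, $\chi$ and $\kappa$. The diagonal entries in (5.3) give $Ed_j\ge(1-\varrho)\kappa$, and so
$$
\Sigma_0\ge ED\ge(1-\varrho)\kappa I.\tag{6.1}
$$
In particular $|\theta|\le C$.

We first bound $b$ in terms of $u$. Define the matrix $G$ by $Ga=E\big(D\sum_{k\ge0}\mathcal K^ka\big)$, so that $u=Gb$. Since $D^{1/2}\mathcal K=\mathcal S_0D^{1/2}$,
$$a^TGa'=\langle D^{1/2}a,(1-\mathcal S_0)^{-1}D^{1/2}a'\rangle.$$
Thus $G$ is symmetric and $(1-\varrho)\kappa I\le G\le(1-\varrho)^{-1}I$.

The matrix $I+J\Sigma_0$ is invertible, so $b$ ranges over all of $\mathbb R^n$ as $\theta$ does. Lemma 5.3 then shows that $G$ has norm at most $C$ on $\ell_p$. Hence $N=I-(1-\varrho)G$ has norm at most $1-(1-\varrho)^2\kappa$ on $\ell_2$, and at most $C$ on $\ell_p$. By the Riesz–Thorin theorem, it has norm at most $1-c$ on $\ell_r$ for some $r\in(2,p]$.

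Since $b=Nb+(1-\varrho)u$, we conclude that for every $\theta$,
$$
\|b\|_p\le\|b\|_r\le C\|u\|_r\le C\|u\|_\infty^{\alpha_0}|\theta|^{1-\alpha_0},\qquad\alpha_0=1-2/r.\tag{6.2}
$$
In Theorem 3.1 we therefore have $\delta\le C\varepsilon^{\alpha_1}$, where $\alpha_1=p\alpha_0/2$. Take
$$\alpha=\alpha_1\min\{1/4,\,(1-2/p)/2\}.$$
Then (3.6) follows from (3.4) when $\varepsilon$ is small, and it is trivial otherwise. This proves (i). The sufficiency in (ii) follows from (3.3).

For necessity, suppose that $W$ converges to $N(0,1)$ while $\varepsilon\ge\eta>0$ along a subsequence. By (3.1),
$$
\log Ee^{a\cdot(\sigma-E\sigma)}\le\chi|a|^2/2,\qquad a\in\mathbb R^n.\tag{6.3}
$$
By uniform integrability, $L(s)\to s^2/2$ for every $s>0$.

We split off the influential spins greedily. Put $H_0=0$. Given $H_k$, let
$$\varepsilon_k=\max_j|\operatorname{Cov}(W-H_k,\sigma_j)|,$$
and let $j_{k+1}$ attain the maximum. Let $H_{k+1}$ be the orthogonal projection of $W$ onto the span of the centered spins with indices $j_1,\dots,j_{k+1}$. Since $\operatorname{Var}\sigma_j\le1$,
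$$\operatorname{Var}H_{k+1}-\operatorname{Var}H_k\ge\varepsilon_k^2.$$
Pass to a subsequence along which $\operatorname{Var}H_k\to w_k$ for every $k$. Then $w_k$ increases to a limit $w\in[\eta^2,1]$, and
$$
\limsup\varepsilon_k^2\le w_{k+1}-w_k,\tag{6.4}
$$
where the upper limit is along the sequence of models. The right side tends to zero as $k\to\infty$.

Write $H_k=a_k\cdot(\sigma-E\sigma)$, where $a_k$ has at most $k$ nonzero entries. By (6.1), for $k\ge l$,
$$|a_k|\le C,\qquad|a_k-a_l|^2\le C(\operatorname{Var}H_k-\operatorname{Var}H_l).$$
In particular $|H_l|\le C\sqrt l$. With (6.3), this gives
$$
\log Ee^{sH_k}\le Cs\sqrt l+Cs^2(\operatorname{Var}H_k-\operatorname{Var}H_l).\tag{6.5}
$$

Next we show that $W-H_k$ behaves like a normal variable independent of $H_k$. Put
$$\hat\theta=\theta-a_k,\qquad\hat b(y)=\hat\theta+J\Sigma_0(y)\hat\theta,\qquad F(y)=\hat\theta\cdot m_0(y).$$
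Let $\hat\xi$ be the response to $\hat\theta$ in the field $y$. By (2.4), (5.1) and Lemma 5.3,
$$
\|\nabla^2F(y)\|=\|T_0(y)[\hat\theta,\cdot,\cdot]\|\le CE\|\hat\xi\|_\infty\le C\|\hat b(y)\|_p.
$$
The Jacobian of $\hat b$ is $J\nabla^2F$. Gronwall's inequality and (6.2) therefore give
$$\|\hat b(y)\|_p\le e^{C|y-h|}\|\hat b(h)\|_p\le Ce^{C|y-h|}\varepsilon_k^{\alpha_0}.$$

Now $\nabla F(h)\cdot a_k=\operatorname{Cov}(W-H_k,H_k)=0$ and $\nabla F(h)\cdot\hat\theta=1-\operatorname{Var}H_k$. By Taylor's formula,
$$
L(s)-\log Ee^{sH_k}=\int_0^s\big(F(h+sa_k+t\hat\theta)-F(h)\big)\,dt=\frac{s^2}2(1-\operatorname{Var}H_k)+O_s(\varepsilon_k^{\alpha_0}),\tag{6.6}
$$
where the implied constant depends only on $s,\beta,\chi,\kappa$.

Combine (6.5) and (6.6). Pass to the limit along the sequence of models, and then let $k\to\infty$ using (6.4). We obtain
$$
\frac{s^2}2\le Cs\sqrt l+Cs^2(w-w_l)+\frac{s^2}2(1-w).
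$$
Divide by $s^2$, let $s\to\infty$, and then let $l\to\infty$. This gives $w\le0$, which contradicts $w\ge\eta^2$. ∎

### 6.3. Proofs of Propositions 4.1–4.3

In Proposition 4.1, (6.1) gives $|\theta|\le C$, and hence $|b|\le C$. By transitivity the coordinates of $b$ are equal. So $\|b\|_p\le Cn^{1/p-1/2}$, which is the stated bound on $\delta$. For $p=4$, (1.1) follows from (3.4).

In Proposition 4.2, shift the interaction so that its least eigenvalue is zero, and put $F=I+J\Sigma_0$. On $\mathcal E$, Lemma 5.1 gives $\|F\|\le C$, and (6.1) with $\kappa=1$ gives $\operatorname{Var}S\ge cn$. Conjugating the interaction by a diagonal sign matrix preserves $\mathcal E$ and conjugates $F$. Averaging over independent uniform signs yields
$$
E\Big(\mathbf 1_{\mathcal E}\sum_i\Big(\sum_jF_{ij}\Big)^4\Big)\le3E\Big(\mathbf 1_{\mathcal E}\sum_i\Big(\sum_jF_{ij}^2\Big)^2\Big)\le Cn,
$$
where the expectation is over the interaction. Since $b_i=\sum_jF_{ij}/\sqrt{\operatorname{Var}S}$, we get $E(\mathbf 1_{\mathcal E}\|b\|_4^4)\le C/n$. The claim follows from Markov's inequality and the bound $\|b\|_p^p\le|b|^{4-p}\|b\|_4^{2p-4}$.

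In Proposition 4.3, the matrices $J$ and $\Sigma_t(y)$ are symmetric, so the row sum bounds are also bounds on their norms on $\ell_2$ and $\ell_4$. Thus (3.1) holds, and $\|\xi\|_4\le e^{\beta\chi}\|\theta\|_4$ almost surely in every external field. Hence (5.10) holds under every $P_s$ with $\delta=\|\theta\|_4^2$, and Lemmas 5.5 and 5.6 apply. ∎
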